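# An integral test for the continuity of stochastic convolutions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Veraar and van Winden showed that a stochastic convolution with a $C_0$-semigroup on a Hilbert space can be unbounded when the integrand is only square integrable in time. We determine exactly how much more integrability is needed. Let $M>1$ and $\gamma=\frac2\pi\arccos\frac1M$. The condition $\int\|g\|^2\psi(\|g\|)\,dt<\infty$ gives continuous paths for all semigroups bounded by $M$ if and only if $\int_1^\infty\psi(x)^{-1/\gamma}\,dx/x<\infty$. In particular, $L^2\log^\alpha L$ suffices for all semigroups if and only if $\alpha\ge1$. We also prove the corresponding maximal inequalities and characterize the semigroups for which $L^2$ suffices.

## 1. Introduction

Let $S(t)=e^{-tA}$ be a $C_0$-semigroup on a separable complex Hilbert space $X$. Let $W$ be a cylindrical Brownian motion on a stochastic basis satisfying the usual conditions. An *integrand* is a predictable process $g$ of Hilbert–Schmidt operators into $X$ whose *energy* $\int_0^1\|g\|^2dt$ is a.s. finite. Here $\|g\|$ is the Hilbert–Schmidt norm. If $W$ is a real Brownian motion $\beta$, then $g$ is simply $X$-valued. Put
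$$U_g(t)=\int_0^tS(t-s)g(s)\,dW_s,\qquad 0\le t\le1 .$$

### Known results

The process $U_g$ has a continuous version for every integrand if $S$ is contractive (Kotelenez [12]). The same holds for contraction semigroups on 2-smooth Banach spaces (van Neerven–Zhu [13]), and when $A$ has a bounded $H^\infty$-calculus of angle less than $\pi/2$ [15, 16]. For arbitrary $S$, it holds if $g\in L^p(0,1)$ a.s. for some $p>2$ (Da Prato–Kwapień–Zabczyk [6]).

The case $p=2$ was settled negatively by Veraar and van Winden [17]. They construct a compact, exponentially stable semigroup and an integrand of bounded energy such that $U_g$ is unbounded with positive probability. The semigroup can be analytic, or $A$ can have a bounded $H^\infty$-calculus of angle $\pi/2$. They also show that the maximal inequality forces a lower square function estimate, and they prove continuity under the deterministic bound $\int_0^1\|g(t)\|^2_{L^\infty(\Omega)}dt<\infty$.

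These results leave open all pathwise integrability conditions between $L^2$ and $\bigcup_{p>2}L^p$.

### New results

Fix $M>1$. Let $\mathcal S(M)$ be the class of $C_0$-semigroups on separable Hilbert spaces with $\|S(t)\|\le M$ for $0\le t\le1$. Throughout,
$$\gamma=\frac2\pi\arccos\frac1M\in(0,1),\qquad q=\frac2{1+\gamma},\qquad \rho=\sin\frac{\pi\gamma}2=\sqrt{1-M^{-2}} .$$

**Theorem A.** Let $\psi:[0,\infty)\to[1,\infty)$ be nondecreasing, and put $I_\psi(g)=\int_0^1\|g\|^2\psi(\|g\|)\,dt$. Consider the condition
$$\int_1^\infty\frac{dx}{x\,\psi(x)^{1/\gamma}}<\infty. \tag{1}$$

(i) If (1) holds, $S\in\mathcal S(M)$ and $I_\psi(g)<\infty$ a.s., then $U_g$ has a continuous version.

(ii) If (1) fails, there is a compact analytic semigroup with $\|S(t)\|\le Me^{-t}$ and $A$ sectorial of angle zero that has the following property. On every stochastic basis with a real Brownian motion there is an integrand with $I_\psi(g)\le1$ such that, almost surely,
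$$\sup_{t\in J\cap\mathbb Q}\|U_g(t)\|=\infty\quad\text{for every nonempty open interval }J\subset(0,1).$$
Instead of analyticity and angle zero, one can require that $A$ has a bounded $H^\infty$-calculus of every angle greater than $\pi/2$.

For example, let $\psi(x)=(\log x)^a(\log\log x)^b$ for large $x$. Then (1) holds exactly when $a>\gamma$, or $a=\gamma$ and $b>\gamma$.

Part (ii) strengthens both counterexamples of [17]. The integrand is more integrable, the bound $M>1$ is arbitrary, and unboundedness occurs almost surely on every interval. Part (i) shows that the integrability cannot be improved further.

**Corollary.** The condition "$I_\psi(g)<\infty$ a.s." implies continuity for all $C_0$-semigroups on Hilbert spaces if and only if
$$\liminf_{x\to\infty}\frac{\log\psi(x)}{\log\log x}\ge1.$$

Indeed, this lower bound implies (1) for every $\gamma<1$. Conversely, (1) and monotonicity imply that $\psi(x)^{-1/\gamma}\log x$ is bounded for $x\ge1$.

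For the maximal inequality, define the norm
$$[g]_q=\sup\Big(\sum_{j\ge0}\|g\|_{L^2(J_j)}^q\Big)^{1/q}.$$
The supremum is over disjoint, possibly empty intervals $J_j\subset(0,1]$ with $|J_j|\le2^{-j}$. Clearly $[g]_q\ge\|g\|_{L^2}$, with equality in the limiting case $M=1$, $q=2$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$.

**Theorem B.** Let $S\in\mathcal S(M)$.

(i) If $[g1_{\{\|g\|>R\}}]_q\to0$ a.s. as $R\to\infty$, then $U_g$ has a continuous version, and
$$\mathbb E\sup_{t\le1}\|U_g(t)\|^p\le C_{p,M}\,\mathbb E[g]_q^p,\qquad 0<p<\infty .$$

(ii) If $g$ has energy at most $1$ and $D\subset[0,1]$ has $N\ge2$ points, then
$$\Big\|\max_{t\in D}\|U_g(t)\|\Big\|_p\le C_M\big((\log N)^{\gamma/2}+p^4\big),\qquad p\ge2 .$$
The order $(\log N)^{\gamma/2}$ is attained in $\mathcal S(M)$.

For comparison, the sharp order for $N$ arbitrary stochastic integrals is $(\log N)^{1/2}$; see [4].

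The last result identifies the semigroups that need no extra integrability. The implication (b)⇒(a) is due to [13]; we prove the converse.

**Theorem C.** For a $C_0$-semigroup $S$ on $X$, the following are equivalent.

(a) On every stochastic basis with a real Brownian motion, $U_g$ has a continuous version for every integrand of bounded energy.

(b) There are an equivalent norm $|\cdot|$ on $X$ and constants $\omega,K$ such that $|S(t)x|\le e^{\omega t}|x|$ and $|x+y|^2+|x-y|^2\le2|x|^2+K|y|^2$ for all $t\ge0$ and $x,y\in X$.

### Method

We cut $U_g(t)$ into pieces according to the energy spent so far. A last-exit argument shows that, even at a random time $t$, these pieces form a basic sequence with constant $M$, up to martingale errors. Section 2 gives sharp estimates for such approximate bases.

Upper $\ell^r$-estimates for exact bases, with some $r>1$, go back to [7, 10]. The relation between $M$ and $\gamma$ is that of Helson–Szegő theory [9], which Kalton and Le Merdy [11] used for power-bounded operators. As in [2, 17], our counterexamples are multipliers on conditional bases, but here the integrand is explicit.

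Constants $c,C>0$ depend only on $M$ unless indicated otherwise.

## 2. Approximate bases in Hilbert space

For two subspaces of a Hilbert space, minimizing over multiples of $y$ gives
$$\|x\|\le M\|x+y\|\ \text{ for all }x,y\iff|\langle x,y\rangle|\le\rho\|x\|\|y\|\ \text{ for all }x,y, \tag{2}$$
where $x$ ranges over the first subspace and $y$ over the second.

**Lemma 1.** Let $u_1,\dots,u_n$ be vectors in a Hilbert space with $\sum\|u_j\|^2\le Kn$. Suppose that for all $a\in\mathbb C^n$, $m<n$ and $0<\varepsilon\le1$,
$$\Big\|\sum_{j\le m}a_ju_j\Big\|^2\le(M^2+\varepsilon)\Big\|\sum_{j\le n}a_ju_j\Big\|^2+K\varepsilon^{-3}\sum_j|a_j|^2 .$$
Then $\|\sum_ju_j\|^2\le CKn^{1+\gamma}$.

*Proof.* By scaling, take $K=1$. On the unit circle, with normalized measure, put $w(z)=\frac1n\|\sum_jz^{-j}u_j\|^2$. Then $\int w\le1$, and it suffices to show $\max w\le Cn^\gamma$. The hypotheses are invariant under $u_j\mapsto\zeta^ju_j$ with $|\zeta|=1$, so we may assume $\max w=w(1)$.

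*Step 1: a weighted inequality.* For a trigonometric polynomial $f=\sum a_kz^k$,
$$\int|f|^2w=\frac1n\sum_{s\in\mathbb Z}\Big\|\sum_ja_{s+j}u_j\Big\|^2 .$$
Put $f_-=\sum_{k\le0}a_kz^k$. Applying the hypothesis for each $s$ gives
$$\int|f_-|^2w\le(M^2+\varepsilon)\int|f|^2w+\varepsilon^{-3}\int|f|^2 .$$
Since $w$ is bounded, this extends to $f\in L^2$.

For $h\in H^\infty$, take $f=\bar h-\rho zh$ and put $F=h^2$. Then $f_-=\bar h$ and
$$|f|^2=(1+\rho^2)|F|-2\rho\operatorname{Re}(zF)\le4|F|.$$
Using $M^{-2}=1-\rho^2$, we obtain
$$\operatorname{Re}\int zFw\le\rho\int|F|w+\frac2\rho\int|F|(\varepsilon w+\varepsilon^{-3}). \tag{3}$$
This also holds, trivially, for $\varepsilon>1$.

*Step 2: test functions.* For $0\le r<1$ and $u>0$, put
$$G=(1-rz)^{\gamma-1},\qquad L=3-\log(1-rz),\qquad\chi_u(\lambda)=c_0\frac{(u\lambda)^8}{(u+\lambda)^{16}} .$$
Choose $c_0$ so that $\int_0^\infty\chi_u(\lambda)\,du/u=1$ for $\lambda>0$. By analytic continuation, this identity holds whenever $\operatorname{Re}\lambda>0$.

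We have $\operatorname{Re}L>2$, $|\operatorname{Im}L|<\pi/2$ and $|u+L|\ge(u+|L|)\cos(\frac12\arg L)$. Hence
$$|\chi_u(L)|\le(1+C|L|^{-2})\,\chi_u(|L|).$$
Also, $\int_0^\infty\chi_u(|L|)u^s\,du/u=C_s|L|^s$ for $|s|<8$.

The function $F=G\chi_u(L)$ is the square of an $H^\infty$ function. Apply (3) to it with $\varepsilon=u^{-2}$, and integrate against $du/u$:
$$\operatorname{Re}\int zGw\le\rho\int|G|w+C\int|G||L|^{-2}w+C\int|G||L|^6 .$$
Since $|1-z|\le2|1-rz|$ and $\gamma>0$, the last integral is bounded uniformly in $r$, and $|zG-G|\le4$. Therefore
$$\int(\operatorname{Re}G-\rho|G|)\,w\le C+C\int|G||L|^{-2}w . \tag{4}$$
The integrand on the left is nonnegative, because $|\arg G|\le(1-\gamma)\pi/2$ and $\rho=\cos((1-\gamma)\pi/2)$.

*Step 3: iteration over scales.* For $k\ge0$, put
$$\Gamma_k=\{z:|z|=1,\ |1-z|\le2^{1-k}\},\qquad b_k=2^{k(1-\gamma)}\int_{\Gamma_k}w,$$
and take $r=1-2^{-k}$. On $\Gamma_k$ we have $\operatorname{Re}(1-rz)\ge2^{-k}$ and $|1-rz|\le3\cdot2^{-k}$. Thus $|\arg(1-rz)|\le\arccos\frac13$, and $\operatorname{Re}G-\rho|G|\ge c2^{k(1-\gamma)}$ there. On $\Gamma_i\setminus\Gamma_{i+1}$, for $i<k$, we have $2^{-i-1}\le|1-rz|\le3\cdot2^{-i}$. So (4) gives
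$$b_k\le C+C\sum_{i=0}^k\frac{b_i}{(i+1)^2}.$$
For $k\ge k_0(M)$ the term $i=k$ can be absorbed on the left. For smaller $k$ we have $b_k\le2^{k_0}$. The discrete Gronwall inequality now gives $\sup_kb_k\le C$.

Finally, choose $k$ with $4n\le2^k<8n$. Since $w$ is a trigonometric polynomial of degree less than $n$, Bernstein's inequality gives $w\ge(1-\pi/4)w(1)$ on $\Gamma_k$. Hence $w(1)\le Cn\int_{\Gamma_k}w\le Cn^\gamma$. ∎

The next lemma uses two published results on matrices.

* **Arveson's distance formula** [1]. The distance from a square matrix $(t_{kj})$ to the upper triangular matrices equals the largest norm of its corners $(t_{kj})_{k>m\ge j}$.
* **The Crouzeix–Palencia theorem** [5]. If $f$ is holomorphic near the numerical range of a matrix $T$, then $\|f(T)\|$ is at most $1+\sqrt2$ times the supremum of $|f|$ on that range.

**Lemma 2.** For $a\in\mathbb C^n$, write $|a|_*=(\sum j^{-4}|a_j|^2)^{1/2}$. Let $K>0$, and let $v_1,\dots,v_n$ be vectors in a Hilbert space such that, for all $a$ and all $1\le m<n$,
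$$\Big\|\sum_{j\le m}a_jv_j\Big\|\le M\Big\|\sum_{j\le n}a_jv_j\Big\|+Km^{-2}|a|_* . \tag{5}$$
Then $\|\sum v_j\|\le C(\sum\|v_j\|^q)^{1/q}+CK$.

*Proof. Step 1: exact bases.* Suppose that the $v_j$ are nonzero and that (5) holds with $K=0$. They are then linearly independent.

Choose orthonormal bases $(e_j)$ and $(e_j')$ of their span such that, for all $m$,
$$\operatorname{span}_{j\le m}e_j=\operatorname{span}_{j\le m}v_j,\qquad\operatorname{span}_{j>m}e'_j=\operatorname{span}_{j>m}v_j.$$
By (2), the corners of the matrix $(\langle e_j,e_k'\rangle)_{k,j}$ have norm at most $\rho$. Arveson's formula gives an operator $B$ with $\|B\|\le\rho$ and $\langle(1-B)e_j,e'_k\rangle=0$ for $k>j$. Consequently $\langle(1-B)v_j,v_k\rangle=0$ for $k>j$.

Put $Va=\sum a_jv_j$ and $T=V^*(1-B)V$. The matrix $T$ is triangular, and its diagonal entries satisfy $|\lambda_j|\le2\|v_j\|^2$. Moreover,
$$\big|\langle Ta,a\rangle-\|Va\|^2\big|\le\rho\|Va\|^2.$$
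So $(1-\rho)\|V\|^2\le\|T\|$, and the numerical range of $T$ lies in $\{z\ne0:|\arg z|\le\pi\gamma/2\}$.

Fix $\delta\in(\gamma,1)$, and put $\mu_j=\lambda_j^{1/\delta}$ and $\Lambda=\sum|\mu_j|$. On the sector $|\arg z|<\pi\delta/2$, define
$$b(z)=\prod_j\frac{z^{1/\delta}-\mu_j}{z^{1/\delta}+\bar\mu_j}.$$
Each factor has modulus at most $1$. If $|z|^{1/\delta}\ge2\Lambda$, then $|1-b(z)|\le4\Lambda|z|^{-1/\delta}$. Hence $|z(1-b(z))|\le2(2\Lambda)^\delta$ on the whole sector.

By Cayley–Hamilton, $b(T)=0$. The Crouzeix–Palencia theorem, applied to $z(1-b(z))$, therefore gives $\|T\|\le C\Lambda^\delta$. Letting $\delta\downarrow\gamma$, we obtain
$$\|V\|^2\le C\Big(\sum\|v_j\|^{2/\gamma}\Big)^\gamma .$$
Apply this to the vectors $v_j/a_j$, with coefficients $a_j=\|v_j\|^{q/2}$. Since $2-q=q\gamma$, it follows that $\|\sum v_j\|^2\le C(\sum\|v_j\|^q)^{1+\gamma}$. This is the claim for $K=0$.

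*Step 2: removing the error.* Put $\tilde v_j=v_j\oplus Kj^{-2}e_j$, with $(e_j)$ orthonormal in an auxiliary space. By (5),
$$\Big\|\sum_{j\le m}a_j\tilde v_j\Big\|\le(M+m^{-2})\Big\|\sum_{j\le n} a_j\tilde v_j\Big\|.$$
By (2), the cosine of the angle between $\operatorname{span}_{j\le m}\tilde v_j$ and $\operatorname{span}_{j>m}\tilde v_j$ is at most $\rho_m:=\rho+Cm^{-2}$.

Partition $\{1,\dots,n\}$ randomly into intervals $J$, by cutting between $m$ and $m+1$ with probability $1-\rho/\rho_m$, independently for each $m$. Define an inner product on $\mathbb C^n$ by
$$Q(a,a')=\mathbb E\sum_J\Big\langle\sum_{j\in J}a_j\tilde v_j,\sum_{j\in J}a_j'\tilde v_j\Big\rangle .$$

Let $a$ be supported in $\{j\le m\}$ and $a'$ in $\{j>m\}$. The random sums defining $Q(a,a)$ and $Q(a',a')$ do not depend on whether there is a cut at $m$. The sum defining $Q(a,a')$ vanishes if there is one. Conditioning on the other cuts and using Cauchy–Schwarz, we get
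$$|Q(a,a')|\le\frac\rho{\rho_m}\,\rho_m\,Q(a,a)^{1/2}Q(a',a')^{1/2}.$$
Thus Step 1 applies to the unit vectors of $(\mathbb C^n,Q)$, whose norms are $\|\tilde v_j\|$.

With probability $\prod_m\rho/\rho_m\ge c$ there are no cuts. Therefore, with $\mathbf 1=(1,\dots,1)$,
$$c\Big\|\sum v_j\Big\|^2\le Q(\mathbf 1,\mathbf 1)\le C\Big(\sum\|\tilde v_j\|^q\Big)^{2/q}.$$
This proves the lemma. ∎

## 3. Finite sets of times

Let $S\in\mathcal S(M)$. We use the Burkholder–Davis–Gundy inequality with constant $C\sqrt p$ [15] in the following form. Suppose that $h$ vanishes up to a stopping time $\sigma$ and has energy at most $b^2$. Then $\xi=\sup_t\|\int_0^th\,dW\|$ satisfies
$$\mathbb E[\xi^p\mid\mathcal F_\sigma]\le(Cb\sqrt p)^p\quad(p\ge1),\qquad\mathbb E[e^{c\xi^2/b^2}\mid\mathcal F_\sigma]\le2 . \tag{6}$$
The conditional form follows by multiplying $h$ by indicators of sets in $\mathcal F_\sigma$.

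Fix an integrand $g$ and a finite set $D\subset[0,1]$. Put
$$E(t)=\int_0^t\|g\|^2ds,\qquad\sigma(y)=\inf\{t:E(t)\ge y\}\wedge1 .$$
For $I=(y,y']$, put $g_I=g1_{(\sigma(y),\sigma(y')]}$. For a deterministic step function $a=\sum a_j1_{I_j}$, put $g_a=\sum a_jg_{I_j}$. Write $Z_I=U_{g_I}$ and $Z_a=U_{g_a}$. The energy of $g_a$ is at most $\|a\|_{L^2}^2$.

We need two consequences of the semigroup law and the locality of the Itô integral. They hold a.s. for all times in $D$.

**Past.** If $a$ vanishes outside $(0,y]$, then every $Z_a(t)$ is $\mathcal F_{\sigma(y)}$-measurable, and
$$Z_a(r)=S(r-t)Z_a(t)\quad\text{when }\sigma(y)\le t\le r . \tag{7}$$

**Future.** If $a$ vanishes on $(0,y]$, then $Z_a(t)=0$ when $t\le\sigma(y)$. Let $r$ be a $D$-valued, $\mathcal F_{\sigma(y)}$-measurable random variable. Then
$$\mathcal N_a^r(t)=\int_0^t1_{\{s\le r\}}S(r-s)g_a(s)\,dW_s$$
has a predictable integrand, of energy at most $M^2\|a\|^2_{L^2}$. Splitting according to the value of $r$ gives
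$$\mathcal N_a^r(t)=S(r-t)Z_a(t)\quad\text{when }t\le r . \tag{8}$$

**Lemma 3.** Let $a$ vanish outside $(0,y']$, let $0\le y\le y'$, and put $a'=a1_{(0,y]}$. There is an $\mathcal F_{\sigma(y')}$-measurable $\Theta\ge0$, with $\mathbb E[\Theta^p\mid\mathcal F_{\sigma(y)}]\le(Cp^2)^p$ for $p\ge1$, such that a.s.
$$\|Z_{a'}(t)\|^2\le(M^2+\varepsilon)\|Z_a(t)\|^2+\varepsilon^{-3}\,\Theta\,\|a\|_{L^2}^2\qquad(t\in D,\ 0<\varepsilon\le1).$$

*Proof.* Assume $\|a\|_{L^2}=1$. For an integer $l\ge1$, let $r_l$ be the last $r\in D$ with $\|Z_{a'}(r)\|\ge l$, or $\min D$ if there is none. This time is $\mathcal F_{\sigma(y)}$-measurable. Put
$$\Xi=\sup_{l\ge1}\,l^{-1/2}\sup_t\|\mathcal N^{r_l}_{a-a'}(t)\| .$$
This variable is $\mathcal F_{\sigma(y')}$-measurable. Summing (6) over $l$ gives $\mathbb E[\Xi^p\mid\mathcal F_{\sigma(y)}]\le(C\sqrt p)^p$ for $p\ge4$.

Fix $t\in D$ and write $Y=\|Z_{a'}(t)\|$. We claim that
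$$Y\le1+M\|Z_a(t)\|+\sqrt Y\,\Xi .$$
This is clear if $Y<1$ or $t\le\sigma(y)$. Otherwise, let $l=\lfloor Y\rfloor$. Then $r_l\ge t$, and (7) and (8) give
$$l\le\|Z_{a'}(r_l)\|=\|S(r_l-t)Z_a(t)-\mathcal N^{r_l}_{a-a'}(t)\|\le M\|Z_a(t)\|+\sqrt l\,\Xi,$$
which proves the claim.

Hence $(1-\delta)Y\le M\|Z_a(t)\|+1+\Xi^2/(4\delta)$ for $0<\delta<1$. Square this, using $(s+s')^2\le(1+\delta)s^2+(1+\delta^{-1})s'^2$, and take $\delta=c\varepsilon$. The lemma follows with $\Theta=C(1+\Xi^4)$. ∎

**Proof of the inequality in Theorem B(ii).** Put $m=\lceil p^6\rceil$ and $n=\lceil(\log N)/m\rceil$. Then
$$\max(p,\log N)\le mn\le\log N+m.$$
Multiply $g$ by $\sqrt{mn}$, so that its energy is at most $mn$. Divide $(0,mn]$ into $m$ consecutive groups of $n$ unit intervals. Let $I_{ij}$ be the $j$-th interval of the $i$-th group.

Let $\tau$ be the first point of $D$ at which $\|U_g\|$ is maximal. Fix a random variable $\zeta\ge0$ with $\|\zeta\|_{p/(p-1)}\le1$. We regard $u_{ij}=Z_{I_{ij}}(\tau)$ as vectors in the Hilbert space $\mathcal H=L^2(\zeta\,d\mathbb P;X)$. Their sum is $U_g(\tau)$.

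*Size of the pieces.* Put $R(t)=\sum_{i,j}\|Z_{I_{ij}}(t)\|^2$. Successive conditioning in (6) gives $\mathbb Ee^{cR(t)}\le2^{mn}$ for each fixed $t$. Therefore
$$\mathbb P\Big(c\max_DR>mn+\log N+s\Big)\le e^{-s}\qquad(s\ge0).$$
By Hölder's inequality,
$$\sum_{i,j}\|u_{ij}\|_{\mathcal H}^2\le\big\|\max_DR\big\|_p\le Cmn . \tag{9}$$

*Summing within groups.* Put $\mathbf u_j=m^{-1/2}(u_{1j},\dots,u_{mj})\in\mathcal H^m$. Fix $a\in\mathbb C^n$ and $k<n$. For each $i$, apply Lemma 3 to $\sum_ja_j1_{I_{ij}}$, cut after $I_{ik}$, and call the resulting variable $\Theta_i$.

It is $\mathcal F_{\sigma(in)}$-measurable, with $\mathbb E[\Theta_i\mid\mathcal F_{\sigma((i-1)n)}]\le C$ and $\|\Theta_i\|_p\le Cp^2$. For martingale differences $d_i$, Burkholder's inequality [3] gives $\|\sum d_i\|_p\le(p-1)(\sum\|d_i\|_p^2)^{1/2}$. Applying it to the conditionally centred $\Theta_i$, we get
$$\Big\|\frac1m\sum_i\Theta_i\Big\|_p\le C+Cp^3m^{-1/2}\le C .$$
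Together with (9), this shows that $(\mathbf u_j)$ satisfies the hypotheses of Lemma 1 with $K=C$. So the vectors $v_i=\sum_ju_{ij}$ satisfy
$$\frac1m\sum_i\|v_i\|_{\mathcal H}^2\le Cn^{1+\gamma}.$$

*Summing the groups.* Apply Lemma 3 to step functions that are constant on each group. It shows that $v_1,\dots,v_m$ satisfy the hypotheses of Lemma 1 with $K=C(n^{1+\gamma}+p^2n)$. Thus
$$\mathbb E\big[\zeta\|U_g(\tau)\|^2\big]\le C(n^{1+\gamma}+p^2n)m^{1+\gamma}.$$
Take the supremum over $\zeta$ and divide by $mn$. For the original integrand, we obtain
$$\Big\|\max_D\|U_g\|\Big\|_{2p}^2\le C\big((mn)^\gamma+p^2m^\gamma\big)\le C\big((\log N)^\gamma+p^8\big).\qquad∎$$

Sharpness is proved in Section 5.

## 4. Continuity

If $g$ is bounded, $U_g$ has a continuous version by [6]. Write $U_g^*=\sup_{t\le1}\|U_g(t)\|$.

**Proposition 4.** If $g$ is bounded and $[g]_q\le1$ a.s., then $\|U_g^*\|_p\le C_{p,M}$ for every $p<\infty$.

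*Proof.* Let $D_k=2^{-2^k}\mathbb Z\cap[0,1]$ for $k\ge1$. It suffices to bound the maximum over $D=D_n$, uniformly in $n$. Let $\mathcal I_k$ be the set of nonempty intervals $(y,y']\subset(0,2]$ with endpoints in $4^{-k}\mathbb Z$. It has at most $C16^k$ elements.

*Step 1: two controlling variables.* Put
$$\Xi_1=1+\max_{k\le n}\ \max_{I\in\mathcal I_k}\ \frac{\max_{r\in D_k}\|Z_I(r)\|}{(2^{k\gamma}|I|)^{1/2}} .$$
Let $p\ge2$. By Theorem B(ii), each quotient has $L^{p+k}$-norm at most $C(1+(p+k)^42^{-k\gamma/2})\le C_p$. Hence, for $\lambda\ge32$,
$$\mathbb P(\Xi_1>1+C_p\lambda)\le C\sum_k16^k\lambda^{-p-k}\le C\lambda^{-p}.$$
So all moments of $\Xi_1$ are bounded independently of $n$ and $g$.

For each $m<n$, fix a $2^{-m}$-net of the closed unit disc with at most $C4^m$ points. Let $\mathcal A_m$ consist of all choices of
$$0=z_0\le z_1\le\dots\le z_m\le1,\qquad z_j\in4^{-j}\mathbb Z,$$
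together with points $b_1,\dots,b_m$ of the net. Then $|\mathcal A_m|\le e^{Cm^2}$.

For such a choice, put $b=\sum b_j1_{(z_{j-1},z_j]}$. For an integer $l\ge1$, let $r(b,l)$ be the last $r\in D$ with $\|Z_b(r)\|\ge l2^{-m}$, or $\min D$ if there is none. This time is $\mathcal F_{\sigma(z_m)}$-measurable. Define
$$\Xi_2=1+\sup\frac{\sup_t\|\mathcal N_{1_I}^{r(b,l)}(t)\|}{|I|^{1/2}(k+\log l)} .$$
The outer supremum is over $m<k\le n$, the choices in $\mathcal A_m$, the integers $l\ge1$, and the intervals $I\in\mathcal I_k$ contained in $(z_m,2]$.

By (6), each quotient exceeds $\lambda$ with probability at most $2e^{-c\lambda^2k^2}l^{-c\lambda^2}$. For given $k$ and $l$ there are at most $e^{Ck^2}$ quotients. By a union bound, all moments of $\Xi_2$ are also bounded independently of $n$ and $g$.

The rest of the proof is pathwise. We show that $\|U_g(t)\|\le C\Xi_1\Xi_2$ for every $t\in D$.

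*Step 2: decomposition.* Fix $t\in D$, and put $t_0=y_0=0$. For $1\le k\le n$, let $t_k$ be $t$ rounded down to $D_k$, and let $y_k$ be $E(t_k)$ rounded down to $4^{-k}\mathbb Z$. Both sequences are nondecreasing. Put
$$I_k=(y_{k-1},y_k],\qquad v_k=Z_{I_k}(t),\qquad\Delta_k=E(t_k)-E(t_{k-1}).$$

For $k\ge2$, the interval $(t_{k-1},t_k]$ has length at most $2^{-2^{k-1}}$. Split it into $2^{k-2}$ intervals of equal energy, and label them $J_j$ with $2^{k-2}<j\le2^{k-1}$. Then $|J_j|\le2^{-j}$. Since $1-q/2=\gamma q/2$, the definition of $[g]_q$ gives
$$\sum_{k\ge2}(2^{(k-2)\gamma}\Delta_k)^{q/2}\le1.$$
Also $\Delta_1\le1$ and $|I_k|\le\Delta_k+4^{1-k}$. Therefore
$$\sum_k(2^{k\gamma}|I_k|)^{q/2}\le C,\qquad\text{and in particular}\quad|I_k|\le C2^{-k\gamma}. \tag{10}$$

Since $\sigma(y_k)\le t_k$, (7) gives $v_k=S(t-t_k)Z_{I_k}(t_k)$. Since $E(t)<y_n+4^{-n}$, we also have $U_g(t)-\sum v_k=Z_{(y_n,y_n+4^{-n}]}(t)$. By (10) and the definition of $\Xi_1$,
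$$\Big(\sum_k\|v_k\|^q\Big)^{1/q}\le C\Xi_1,\qquad\Big\|U_g(t)-\sum_kv_k\Big\|\le\Xi_1 . \tag{11}$$

*Step 3: verification of (5).* Fix $m<n$ and $a\in\mathbb C^n$. By homogeneity, assume $\max_{j\le m}|a_j|=1$; if this maximum is zero, (5) is trivial. Put
$$x=\sum_{j\le m}a_jv_j,\qquad x'=\sum_{k>m}a_kv_k.$$
Choose an element of $\mathcal A_m$ with $z_j=y_j$ and $|b_j-a_j|\le2^{-m}$. By (11),
$$\|Z_b(t)-x\|\le Cm2^{-m}\Xi_1,\qquad l:=\lfloor2^m\|Z_b(t)\|\rfloor\le Cm2^m\Xi_1 .$$

If $l\ge1$, then $r=r(b,l)\ge t\ge\sigma(y_m)$. By (7) and (8),
$$l2^{-m}\le\|S(r-t)Z_b(t)\|\le M\|Z_b(t)+x'\|+\sum_{k>m}|a_k|\,\|\mathcal N^r_{1_{I_k}}(t)\| .$$
Here $k+\log l\le Ck\Xi_1$, so (10) gives $\|\mathcal N^r_{1_{I_k}}(t)\|\le C\Xi_1\Xi_2k2^{-k\gamma/2}$. Consequently,
$$\|x\|\le M\|x+x'\|+C\Xi_1\Xi_2\Big(m2^{-m}\max_{j\le m}|a_j|+\sum_{k>m}k2^{-k\gamma/2}|a_k|\Big).$$
The same bound is immediate if $l=0$.

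Since $|a_j|\le j^2|a|_*$, the bracket is at most $Cm^{-2}|a|_*$. Thus (5) holds with $K=C\Xi_1\Xi_2$. Lemma 2 and (11) give $\|U_g(t)\|\le C\Xi_1\Xi_2$. ∎

**Proof of Theorem B(i).** First let $g$ be bounded, and put $G=[g]_q$. The process $[g1_{(0,t]}]_q$ is adapted. It is continuous because
$$[g1_{(s,t]}]_q^q\le\|g\|_\infty^q\sum_j\min(2^{-j},t-s)^{q/2}.$$
For $k\in\mathbb Z$, let $\theta_k$ be the first time this process reaches $2^k$, or $1$ if it never does. Put $g_k=g1_{(\theta_k,\theta_{k+1}]}$. Then $[g_k]_q\le2^{k+1}$, and $g_k$ vanishes outside $\{\theta_k<1\}\subset\{G\ge2^k\}$.

If $\mathbb P(\theta_k<1)>0$, apply Proposition 4 under $\mathbb P(\,\cdot\mid\theta_k<1)$, with the Brownian motion restarted at $\theta_k$. This gives
$$\mathbb E(U_{g_k}^*)^{2p}\le C_p2^{2kp}\,\mathbb P(G\ge2^k).$$
Since $g=\sum g_k$ in $L^2(\Omega\times(0,1))$,
$$U_g^*\le\sum_{2^k\le G}U_{g_k}^*\le4G^{1/2}\sup_k2^{-k/2}U^*_{g_k}.$$
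By Cauchy–Schwarz,
$$\mathbb E(U_g^*)^p\le C_p(\mathbb EG^p)^{1/2}\Big(\sum_k2^{kp}\,\mathbb P(G\ge2^k)\Big)^{1/2}\le C_p\,\mathbb EG^p .$$

For bounded $h$, stopping when $[h1_{(0,t]}]_q$ reaches $\delta$ gives
$$\mathbb P(U_h^*>\lambda)\le C\delta/\lambda+\mathbb P([h]_q\ge\delta).$$
For general $g$, apply this to differences of the truncations $g1_{\{\|g\|\le R\}}$. By the hypothesis, their convolutions are Cauchy in probability in $C([0,1];X)$. The limit is a version of $U_g$, and the inequality follows from Fatou's lemma. ∎

**Proof of Theorem A(i).** Let $h$ be an integrand, and let $(J_j)$ be as in the definition of $[h]_q$. Put $m_j=\int_{J_j}\|h\|^2\psi(\|h\|)\,dt$. Splitting at $\|h\|=2^{j/4}$ gives
$$\|h\|^2_{L^2(J_j)}\le\min(2^{-j/2},I_\psi(h))+m_j/\psi(2^{j/4}).$$
Since $q/2=1/(1+\gamma)$ and $\sum m_j\le I_\psi(h)$, Hölder's inequality yields
$$[h]_q^q\le\sum_j\min(2^{-j/2},I_\psi(h))^{q/2}+I_\psi(h)^{q/2}\Big(\sum_j\psi(2^{j/4})^{-1/\gamma}\Big)^{\gamma/(1+\gamma)} .$$
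The last series converges by (1). Hence $[h]_q\to0$ as $I_\psi(h)\to0$. Take $h=g1_{\{\|g\|>R\}}$ and apply Theorem B(i). ∎

## 5. The counterexamples

**Lemma 5.** Let $2\le s\le s'$ be integers, let $\ell_s,\dots,\ell_{s'}\in(0,1]$, and put $\Lambda=\sum\ell_j$. There is a Hilbert space with basis $f_s,\dots,f_{s'}$, where $\|f_j\|^2=\ell_j^{1+\gamma}$, such that the operator $Af_j=2^jf_j$ has the following properties.

(a) For $\operatorname{Re}z>0$,
$$\|e^{-zA}\|\le M\frac{|z|}{\operatorname{Re}z}e^{-2^s\operatorname{Re}z}.$$

(b) Let $[t_0,t_0+2^{2-s}]\subset[0,1]$, and let $\beta$ be a real Brownian motion. There is an integrand $g$ that equals $2^{j/2}f_j$ on a random subinterval of length $2^{-j}$, for each $j$, and vanishes elsewhere. There is also a stopping time $\tau$, with values in $[t_0,t_0+2^{2-s}]\cap(t_0+2^{-s'}\mathbb Z)$, such that
$$\mathbb P\big(\|U_g(\tau)\|<c\Lambda^{(1+\gamma)/2}\big)\le C/\Lambda .$$

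*Proof. The space.* On compactly supported step functions on $\mathbb R$, consider the covariance form of fractional Brownian motion,
$$\langle f,h\rangle=\frac{\gamma(1+\gamma)}2\iint f(x)\overline{h(y)}\,|y-x|^{\gamma-1}\,dx\,dy .$$
It satisfies $\|1_J\|^2=|J|^{1+\gamma}$ for every interval $J$. Let $f_s,\dots,f_{s'}$ be the indicators of consecutive intervals of lengths $\ell_j$ that partition $(0,\Lambda]$. Our space is their span.

Let $k_\theta(u)$ equal $u^{\gamma-1}$ for $u>0$ and $\theta|u|^{\gamma-1}$ for $u<0$. Its Fourier transform is
$$\hat k_\theta(\xi)=\Gamma(\gamma)|\xi|^{-\gamma}\big(e^{\mp i\pi\gamma/2}+\theta e^{\pm i\pi\gamma/2}\big),\qquad\pm\xi>0 .$$
In particular $\hat k_1>0$, so the form is an inner product. For $\theta=-\cos\pi\gamma$ we have $|\hat k_\theta|=\rho\hat k_1$.

If $f$ is supported to the left of $h$, we may replace $k_1$ by this $k_\theta$ in $\langle f,h\rangle$. Plancherel's formula and Cauchy–Schwarz then give $|\langle f,h\rangle|\le\rho\|f\|\|h\|$. (To justify Plancherel's formula, multiply the kernels by $e^{-\varepsilon|u|}$ and let $\varepsilon\downarrow0$.) By (2), the partial sum projections $P_j$ of the basis have norm at most $M$.

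Abel summation gives
$$e^{-zA}=e^{-2^{s'}z}P_{s'}+\sum_{s\le j<s'}(e^{-2^jz}-e^{-2^{j+1}z})P_j.$$
Hence $\|e^{-zA}\|\le M\int_{2^s}^\infty|z|e^{-\lambda\operatorname{Re}z}d\lambda$, which is (a).

*The integrand.* We excite the modes in turn. Whenever a mode comes out negative, we wait for it to decay. Put $T_s=t_0$, and define recursively
$$\xi_j=2^{j/2}\int_{T_j}^{T_j+2^{-j}}e^{-2^j(T_j+2^{-j}-u)}\,d\beta_u,\qquad\eta_j=1_{\{\xi_j<0\}},\qquad T_{j+1}=T_j+2^{-j}(1+\eta_j).$$
The $T_j$ are stopping times. The $\xi_j$ are independent centred Gaussian variables with variance $(1-e^{-2})/2$. Put
$$g=\sum_j2^{j/2}f_j1_{(T_j,T_j+2^{-j}]},\qquad\tau=T_{s'+1}.$$
Then
$$U_g(\tau)=\sum_j\xi_je^{-\eta_j}R_jf_j,\qquad R_j=\exp\Big(-\sum_{j<k\le s'}2^{j-k}(1+\eta_k)\Big)\in[e^{-2},1].$$

Let $F=\sum f_j=1_{(0,\Lambda]}$ and $\pi_j=\langle f_j,F\rangle/\|F\|^2$. Then $\pi_j\ge0$ and $\sum\pi_j=1$. Since $\int_0^\Lambda|y-x|^{\gamma-1}dy\le2\Lambda^\gamma/\gamma$ for $x\in[0,\Lambda]$, we also have $\pi_j\le2\ell_j/\Lambda\le2/\Lambda$.

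The number $\kappa=\mathbb E[\xi_je^{-\eta_j}]$ is a positive absolute constant, and
$$\frac{\langle U_g(\tau),F\rangle}{\|F\|^2}=\kappa\sum_j\pi_jR_j+\sum_j\pi_j(\xi_je^{-\eta_j}-\kappa)R_j .$$
The first term is at least $\kappa e^{-2}$. The summands of the second are orthogonal, because $R_j$ depends only on the $\xi_k$ with $k>j$. So the second term has second moment at most $\sum\pi_j^2\le2/\Lambda$. Since $\|F\|=\Lambda^{(1+\gamma)/2}$, Chebyshev's inequality gives (b). ∎

**Sharpness in Theorem B(ii).** Take $s=2$, $s'=n+1$, $t_0=0$ and all $\ell_j=1$. Then $g/\sqrt n$ has energy $1$. The time $\tau$ lies in $D=2^{-n-1}\mathbb Z\cap[0,1]$, which has $N=2^{n+1}+1$ points. For large $n$, we have $\max_D\|U_{g/\sqrt n}\|\ge cn^{\gamma/2}$ with probability at least $1/2$. ∎

**Proof of Theorem A(ii).** Since (1) fails, $\sum_j\psi(2^j)^{-1/\gamma}=\infty$. Enumerate the dyadic rationals of $(0,1)$ as $(t_\nu)_{\nu\ge1}$. Choose $s_\nu\ge2\nu$ so that
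$$J_\nu=[t_\nu,t_\nu+2^{2-s_\nu}]\subset[0,1].$$
Apply Lemma 5 with $t_0=t_\nu$ and
$$\ell_j=(16^\nu\psi(2^j))^{-1/\gamma},\qquad s_\nu\le j\le s'_\nu .$$
Since the series diverges and $\ell_j\le1$, we can choose $s'_\nu$ so that $2^{\nu-1}\le\Lambda_\nu\le2^\nu$. Call the resulting objects $X_\nu,A_\nu,g_\nu,\tau_\nu$, using the same Brownian motion for all $\nu$.

Let $X=\bigoplus X_\nu$ and $S(t)=\bigoplus e^{-tA_\nu}$. By Lemma 5(a), $S$ is a $C_0$-semigroup with $\|S(t)\|\le Me^{-t}$. It is bounded and analytic on every sector of angle less than $\pi/2$, so $A$ is sectorial of angle zero. For $t>0$, the operator $S(t)$ is compact, since the norms of its finite-dimensional blocks tend to zero.

As $\sum|J_\nu|<\infty$, almost every $t$ lies in only finitely many $J_\nu$. Put $g(t)=(g_\nu(t))_\nu$ for such $t$, and $g(t)=0$ otherwise. Then $\|g\|\le\max_\nu2^\nu\|g_\nu\|$. On the $j$-th active interval of $g_\nu$, we have $2^\nu\|g_\nu\|\le2^{\nu+j/2}\le2^j$. Therefore
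$$I_\psi(g)\le\sum_\nu I_\psi(2^\nu g_\nu)\le\sum_\nu4^\nu\sum_{j=s_\nu}^{s'_\nu}\ell_j^{1+\gamma}\psi(2^j)=\sum_\nu4^{-\nu}\Lambda_\nu\le1 .$$

By Lemma 5(b) and Borel–Cantelli, almost surely
$$\|U_g(\tau_\nu)\|\ge\|U_{g_\nu}(\tau_\nu)\|\to\infty.$$
Each $\tau_\nu$ is a rational point of $J_\nu$, and every nonempty open subinterval of $(0,1)$ contains infinitely many $J_\nu$. This proves the analytic case.

For the variant, we use the imaginary shifts of [17, Section 4]. Put $\omega_\nu=\nu\|A_\nu\|$. Replace $A_\nu$ by $A_\nu+i\omega_\nu$, and $g_\nu(t)$ by $e^{-i\omega_\nu t}g_\nu(t)$. The norms of the semigroup blocks, of the integrand and of the convolution are unchanged.

Fix $\theta\in(\pi/2,\pi)$. For all large $\nu$, the sector $|\arg z|<\theta$ contains the closed disc of radius $2\|A_\nu\|$ about $i\omega_\nu$. Taylor expansion then gives $\|f(A_\nu+i\omega_\nu)\|\le2\|f\|_\infty$ for every bounded holomorphic $f$ on the sector. The finitely many remaining blocks are diagonalizable, with spectrum in the sector. Hence the $H^\infty$-calculus of angle $\theta$ is bounded. ∎

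## 6. Proof of Theorem C

Both conditions are unchanged when $S(t)$ is multiplied by $e^{-\lambda t}$.

By [13], stochastic convolutions with a contraction semigroup on a 2-smooth Banach space have continuous versions. Applied to $(X,|\cdot|)$, this gives (b)⇒(a).

Assume (a). We may take $S$ exponentially stable, with $\|S(t)\|\le M$ for all $t\ge0$. By [17, Propositions 5.1 and 5.3], condition (a) then implies that there is a constant $B$ with
$$\mathbb E\sup_{t\ge0}\|U_g(t)\|^2\le B\,\mathbb E\int_0^\infty\|g\|^2dt$$
for all predictable $g\in L^2(\Omega\times\mathbb R_+;X)$.

In the spirit of Pisier's renorming theorem [14] (see also [8]), define
$$V(x)=\sup_g\ \mathbb E\Big[\sup_{t\ge0}\|S(t)x+U_g(t)\|^2-2B\int_0^\infty\|g\|^2dt\Big],$$
where the supremum is over all such $g$ on Wiener space. Then $\|x\|^2\le V(x)\le2M^2\|x\|^2$. The function $V$ is a supremum of convex functions, and $V(\lambda x)=|\lambda|^2V(x)$. So $|x|=V(x)^{1/2}$ is an equivalent norm.

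Fix $x,y\in X$ and $h>0$. By martingale representation, $\operatorname{sgn}\beta_h=\int_0^h\varphi\,d\beta$ with $\mathbb E\int_0^h\varphi^2ds=1$. Take $g(s)=\varphi(s)S(s)y$ on $[0,h]$. Its expected energy is at most $M^2\|y\|^2$, and
$$S(h)x+U_g(h)=S(h)(x+y\operatorname{sgn}\beta_h).$$
After time $h$, continue with a nearly optimal integrand for $S(h)(x+y)$ or $S(h)(x-y)$, according to the sign, driven by the restarted Brownian motion. Keeping only the times $t\ge h$ in the supremum, we obtain
$$V(x)\ge\tfrac12V(S(h)(x+y))+\tfrac12V(S(h)(x-y))-2BM^2\|y\|^2 .$$
Taking $y=0$ gives $|S(h)x|\le|x|$. Letting $h\downarrow0$ gives
$$|x+y|^2+|x-y|^2\le2|x|^2+4BM^2|y|^2 .\qquad∎$$
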